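# On polystability in characteristic $p$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $V$ be a representation of a reductive group $G$ in characteristic $p$, of Dynkin height less than $p$. We show that a semistable subspace of $V$ has a complement which depends on it algebraically and $G$-equivariantly. We deduce that $V$ takes polystable principal bundles to polystable vector bundles, on any normal projective variety, and also in the presence of Higgs fields, connections or group actions. The same argument gives the semi-simplicity theorems of Serre and Deligne, together with a version over local rings. When $p$ is at least the Coxeter number, the bound on the height is necessary for every $V$. For smaller $p$, the results hold whenever the exterior powers of $V$ have good filtrations.

## 1. Introduction

The ground field $k$ is algebraically closed, of characteristic $p>0$.

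A tensor product of semi-simple representations $V_i$ of a group is semi-simple when $\sum(\dim V_i-1)<p$. This is due to Serre [Se1], and to Deligne [De] for group schemes. More generally, let $V$ be a representation of a reductive group $G$ which has *low height*: $\mathrm{ht}(V)<p$. The completely reducible subgroups of $G$ act semi-simply on $V$ [Se3]. Balaji, Deligne and Parameswaran [BDP] extended this to subgroup schemes, for $p$ larger than the Coxeter number $h$, by means of a structure theorem for saturated subgroup schemes.

The parallel question for bundles asks whether $E(V)$ is polystable when $E$ is a stable $G$-bundle. In characteristic $0$ it is, by the Narasimhan–Seshadri theorem or by Ramanan and Ramanathan [RR]. In characteristic $p$, Ilangovan, Mehta and Parameswaran [IMP] proved that $E(V)$ is *semistable* when $V$ has low height. Polystability has been obtained through Luna's slice theorem, under much stronger hypotheses [BP1], [BP2]. The best bound we know of is that of [BDP, 5.8]: all the exterior powers of $V$ should have low height. For two bundles of rank $r$, this asks for $p>(r^3-r)/3$, where Serre's bound is $p>2r-2$. For ten bundles of rank $2$, it asks for $p>1260$, where Serre's bound is $p>10$.

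In this paper we settle the question. *If $V$ has low height and the radical of $G$ acts by homotheties, then $E(V)$ is polystable for every polystable $G$-bundle $E$* (5.3). The base may be any normal projective variety, and $E$ may carry a Higgs field, a connection or an action of a group scheme. In particular, a tensor product of polystable bundles of ranks $r_i$ is polystable if $\sum(r_i-1)<p$ (5.4). For $p\ge h$ the hypothesis cannot be weakened for any $V$: low height, preservation of polystability and preservation of complete reducibility of subgroup schemes are equivalent (5.5).

Slices cannot give this result. The Grassmannians of a low height representation may have neither slices nor retractions onto their closed orbits (4.4). We use instead a splitting theorem (2.5), which provides a covariant complement for the semistable subspaces of $V$. It assumes only that the exterior powers of $V$ have good filtrations, so it applies in some cases with $p<h$. Low height implies this assumption (2.6). Section 3 deduces from the splitting theorem that the instability flag of an unstable subspace is canonical in the sense of schemes.

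In Section 4 we apply these two facts to representations. This gives the semi-simplicity theorem for subgroup schemes without saturation or structure theory (4.2), and extends Serre's theorem to local rings (4.3). Section 5 treats bundles. For $p<h$ we prove only that the good filtration hypothesis is sufficient, and make no claim that it is necessary.

Several tools are borrowed. The good filtration dimension is that of Friedlander and Parshall [FP]. The comparison of the Koszul and de Rham complexes in 2.10 is a device of Franjou, Lannes and Schwartz [FLS] and of Friedlander and Suslin [FS]. Sections 3 and 5 follow the analysis of instability by Kempf [Ke], Kirwan [Ki], Ness [Ne] and Ramanan–Ramanathan [RR], which was adapted to low height in [IMP] and [BP2].

## 2. Good filtrations and covariant complements

**2.1.** Reductive groups are smooth and connected. Let $G$ be one, with a maximal torus $T$ and a Borel subgroup $B\supset T$, whose roots are taken to be positive. Write $\rho$ for half the sum of the positive roots and $2\rho^\vee$ for the sum of the positive coroots. Write $h$ for the largest Coxeter number of a simple factor. The *height* $\mathrm{ht}(V)$ of a finite dimensional representation $V$ is the maximum of $\langle\nu,2\rho^\vee\rangle$ over its weights $\nu$.

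For $\nu$ dominant, $\nabla(\nu)$ and $L(\nu)$ are the induced and the simple module of highest weight $\nu$. A finite dimensional module is called *good* if it has a filtration whose quotients are induced modules. We use the following facts ([Ja, II.4.16, 4.21, 4.24], [Do, §3]).

(a) $M$ is good if and only if $H^i(G,M\otimes\nabla(\nu))=0$ for all $i>0$ and all dominant $\nu$. Hence a direct summand of a good module is good, as is its quotient by a good submodule.

(b) Tensor products of good modules are good, and so are their restrictions to Levi subgroups (Donkin, Mathieu).

(c) Being good depends only on the action of the derived group. It is not affected by central isogenies, nor by simple factors acting trivially.

**Definition 2.2.** A representation $V$ is *admissible* if all the $\bigwedge^nV$ are good.

For $G\subset \mathrm{SL}(V)$, this means that $(\mathrm{SL}(V),G)$ is a Donkin pair [HM, 3.2.6]. Admissibility passes to direct summands and to Levi subgroups. The natural representations of the symplectic groups are admissible for all $p$, and those of the orthogonal groups for $p\ne2$ [HM, §3.2].

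**2.3.** Let $G_0$ be the product of the simple factors of $G$ which act non-trivially on $V$. Let $G_1$ be generated by the other simple factors and the radical, so that $G=G_0G_1$. We call $V$ *homogeneous* if the radical acts by homotheties. In that case $G_1$ acts trivially on $\mathrm{End}(V)$ and on the Grassmannians of $V$.

A cocharacter $\lambda$ of $G_0$ defines a grading $V=\bigoplus V_j$ and a parabolic subgroup $P_\lambda$ of $G$, which preserves the $V_{\ge j}$. For a subspace $W$ of $V$, put
$$W_\lambda=\bigoplus_j (W\cap V_{\ge j})/(W\cap V_{>j})\subset V,\qquad w(W,\lambda)=\sum_j j\,\dim (W_\lambda\cap V_j).$$
The integer $w(W,\lambda)$ is the smallest weight of $\lambda$ occurring in a Plücker vector of $W$. It does not change when $\lambda$ is conjugated by an element of $P_\lambda$.

**2.4.** Let $Y=\prod_i \mathrm{Gr}(m_i,V)$ be a finite product of Grassmannians, with tautological subbundles $\mathcal W_i$. Choose integers $a_i>0$ and put $\mathcal L=\bigotimes(\det\mathcal W_i)^{-a_i}$. For a section $\varphi$ of a positive power of $\mathcal L$, the locus $Y_\varphi$ where $\varphi\neq0$ is affine.

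A point $(W_i)$ with values in an algebraically closed extension of $k$ is *semistable* if it lies in $Y_\varphi$ for some $G_0$-invariant $\varphi$. Otherwise it is *unstable*. By the Hilbert–Mumford criterion and Haboush's theorem [MFK], semistability means that
$$\sum_i a_i\,w(W_i,\lambda)\le0\quad\text{for all cocharacters $\lambda$ of $G_0$.}\tag{2.4.1}$$

**Theorem 2.5.** *Let $V$ be admissible and homogeneous, and let $\varphi$ be a $G_0$-invariant section of $\mathcal L^d$, with $d>0$. For each $i$ there is a $G$-equivariant morphism*
$$\pi_i:Y_\varphi\longrightarrow \mathrm{End}(V)$$
*whose value at a point $(W_j)$ is a projector with image $W_i$.*

**Theorem 2.6.** *A representation of low height is admissible.*

We prove 2.5 first. The proof of 2.6 takes up the rest of the section.

**Lemma 2.7** (cf. [HM, 3.2.6]). *If $V$ is admissible, the induced modules of $\mathrm{GL}(V)$ are good as $G$-modules.*

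*Proof.* The induced module of highest weight $\nu$ is a quotient of a tensor product of exterior powers of $V$ and a power of $\det V$. The kernel is filtered by induced modules of highest weights smaller than $\nu$. Conclude by induction on $\nu$, using 2.1(a) and (b). ∎

*Proof of 2.5.* Put $\mathcal Q_i=(V\otimes\mathcal O)/\mathcal W_i$ and $\Omega=\mathcal Hom(\mathcal Q_i,\mathcal W_i)$. As $Y_\varphi$ is affine, the sequence
$$0\to\Omega\to\mathcal Hom(V\otimes\mathcal O,\mathcal W_i)\to\mathcal End(\mathcal W_i)\to0$$
stays exact on sections over $Y_\varphi$. The obstruction to lifting the identity of $\mathcal W_i$ to a $G_0$-invariant section lies in
$$H^1(G_0,\Gamma(Y_\varphi,\Omega))=\varinjlim_n H^1\big(G_0,H^0(Y,\Omega\otimes\mathcal L^{dn})\big),$$
where the transition maps are multiplication by $\varphi$.

The bundle $\Omega\otimes\mathcal L^{dn}$ is an external product of homogeneous bundles on the factors of $Y$. Each of these is associated with an induced module of a Levi subgroup of $\mathrm{GL}(V)$. By transitivity of induction, its space of sections is zero or an induced module of $\mathrm{GL}(V)$. By 2.7 and 2.1, $H^0(Y,\Omega\otimes\mathcal L^{dn})$ is a good $G_0$-module, and the obstruction vanishes.

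An invariant lift, composed with the inclusion $\mathcal W_i\subset V\otimes\mathcal O$, is the required $\pi_i$. It is $G$-equivariant because $G_1$ acts trivially on its source and target. ∎

**2.8.** For $M$ finite dimensional, let $\gamma(M)$ be the smallest $d\geq 0$ such that $H^i(G,M\otimes\nabla(\nu))=0$ for all $i>d$ and all dominant $\nu$. It is finite, it vanishes exactly for good modules, and
$$\gamma(M\otimes N)\le\gamma(M)+\gamma(N)$$
by [FP, §3] and 2.1(b). We write $M^{(s)}$ for the $s$-th Frobenius twist of $M$.

In proving 2.6, we may assume that $G=G_0$, by 2.1(c).

**Lemma 2.9.** *If $V$ has low height, then $\gamma(V^{(s)})\le p^s-1$ for all $s\ge0$.*

*Proof.* Let $L(\nu)$ be a composition factor of $V$. Consider a simple factor of $G$ on which $\nu\ne0$, with Coxeter number $h'$ and highest coroot $\beta^\vee$. A simple coroot on which $\nu$ is positive can be joined to $\beta^\vee$ by an increasing chain of $h'-1$ positive coroots. Hence
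$$p-1\ge\langle\nu,2\rho^\vee\rangle\ge h'-2+\langle\nu,\beta^\vee\rangle=\langle\nu+\rho,\beta^\vee\rangle-1\ge h'-1.$$
Every simple factor occurs in this way for some $\nu$. So $p\ge h$, and $\langle\nu+\rho,\alpha^\vee\rangle\le p$ for every composition factor $L(\nu)$ and every root $\alpha$. It follows that $L(\nu)=\nabla(\nu)$ [Ja, II.5.6], which settles the case $s=0$.

For a dominant $p$-regular weight $\xi$, put $d(\xi)=\sum_{\alpha>0}\lfloor\langle\xi+\rho,\alpha^\vee\rangle/p\rfloor$. By the strong linkage principle, each composition factor $L(\xi')$ of $\nabla(\xi)/L(\xi)$ has $\xi'$ $p$-regular and $d(\xi')<d(\xi)$ [Ja, II.6.6, 6.13]. Induction gives $\gamma(L(\xi))\le d(\xi)$.

For $s\ge1$, the composition factors of $V^{(s)}$ are the $L(p^s\nu)$. Since $0<\langle\rho,\alpha^\vee\rangle<p$ for $\alpha>0$, the weight $p^s\nu$ is $p$-regular, and
$$d(p^s\nu)=p^{s-1}\langle\nu,2\rho^\vee\rangle\le p^{s-1}(p-1)\le p^s-1.\qquad∎$$

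Put $\Omega^i_n(M)=S^{n-i}M\otimes\bigwedge^iM$. Theorem 2.6 is the case $s=0$, $i=n$ of the next lemma.

**Lemma 2.10.** *If $V$ has low height, then $\gamma(\Omega^i_n(V^{(s)}))\le n(p^s-1)$ for all $n$, $i$ and $s$.*

*Proof.* We use induction on $n$, for all $s$ at once. The case $n=0$ is trivial, and $n=1$ is 2.9. Let $n\ge2$. Write $\Omega^i=\Omega^i_n(V^{(s)})$, $c=n(p^s-1)$ and $e=\gamma(\Omega^n)$.

For $0<i<n$, induction and 2.8 give $\gamma(\Omega^i)\le c$. The Koszul complex $0\to\Omega^n\to\dots\to\Omega^0\to0$ is exact, so $\gamma(\Omega^0)\le\max(c,e)$. It remains to show that $e\le c$.

Suppose that $e>c$, and choose $\nu$ with $H^e(G,\Omega^n\otimes\nabla(\nu))\ne0$. Let $\mathbb H^*$ be the hypercohomology of $G$ with coefficients in the de Rham complex $\Omega^0\to\dots\to\Omega^n$, tensored with $\nabla(\nu)$. Consider the spectral sequence with $E_1^{i,j}=H^j(G,\Omega^i\otimes\nabla(\nu))$. A differential into the term $(n,e)$ comes from a term $(i,n+e-1-i)$ with $i<n$. These terms vanish by the bounds just obtained. Hence $\mathbb H^{n+e}\ne0$.

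By Cartier's theorem [FS, §4], the de Rham complex is exact if $p\nmid n$. If $n=pm$, its $i$-th cohomology module is $\Omega^i_m(V^{(s+1)})$, which is zero for $i>m$. By induction and the other spectral sequence, $\mathbb H^*$ vanishes in degrees above
$$m+m(p^{s+1}-1)=n+c.$$
In both cases $\mathbb H^{n+e}=0$, a contradiction. ∎

## 3. Unstable subspaces

In this section, $V$ is admissible and homogeneous, and $Y=\mathrm{Gr}(m,V)$ with $0<m<\dim V$.

**3.1.** For commuting cocharacters $\lambda,\lambda'$ of $G_0$, let $(\lambda,\lambda')$ be the sum of the products of their weights over a common eigenbasis of $V$. This form is positive definite and invariant under conjugation. Put $\|\lambda\|^2=(\lambda,\lambda)$.

Kempf's theorem [Ke, 2.2, 3.4] says the following. If $W$ is unstable, then $w(W,\lambda)/\|\lambda\|$ attains a positive maximum. Moreover $P_\lambda$ is the same for all the cocharacters which attain it. We call these cocharacters *optimal*.

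**3.2.** Fix a cocharacter $\lambda$ of $G_0$, and integers $0\le d_j\le\dim V_j$ with sum $m$ such that $c:=\sum jd_j>0$. Put $a=(\lambda,\lambda)$ and $P=P_\lambda$. Let $L$ and $L_0$ be the centralizers of $\lambda$ in $G$ and $G_0$. The character
$$\lambda^*=\bigotimes_j(\det V_j)^{j}$$
of $P$ is trivial on $G_1$. Its pairing with a cocharacter $\lambda'$ of $L_0$ is $(\lambda,\lambda')$. In particular it is non-trivial, and it pairs non-negatively with the coroots of $P$.

Let $C\subset Y$ be the set of $W$ with $\dim (W_\lambda\cap V_j)=d_j$ for all $j$. It is an orbit of the parabolic subgroup of $\mathrm{GL}(V)$ which preserves the $V_{\ge j}$. The stabilizers are unit groups of algebras, hence smooth. So $C$ is smooth, and its tangent spaces are images of the algebra $\mathfrak p'$ of endomorphisms preserving the $V_{\ge j}$.

Put $M=\bigwedge^mV$, graded by $\lambda$. A Plücker vector of $W\in C$ lies in $M_{\ge c}$, and its component in $M_c$ is a Plücker vector $x$ of $W_\lambda$. Let $C^\circ\subset C$ be defined by the condition
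$$a\,w(W_\lambda,\lambda')\le c\,(\lambda,\lambda')\quad\text{for all cocharacters $\lambda'$ of $L_0$.}\tag{3.2.1}$$
This is the Hilbert–Mumford criterion for the vector $x^{\otimes a}$ of the $L_0$-module $M_c^{\otimes a}\otimes(\lambda^*)^{-c}$. It therefore holds if and only if, for some $n>0$, there is a homogeneous polynomial $f$ of degree $an$ on $M_c$ with
$$f(x)\ne0,\qquad f(lv)=\lambda^*(l)^{cn}f(v)\quad(l\in L_0,\ v\in M_c).\tag{3.2.2}$$
In particular, $C^\circ$ is open in $C$ and stable under $P$.

**Proposition 3.3.**

(1) *Every unstable geometric point of $Y$ lies in the image of $G\times^PC^\circ\to Y$, for some choice of $\lambda$ and $(d_j)$.*

(2) *Each morphism $G\times^PC^\circ\to Y$ is a monomorphism of schemes.*

Part (1), and the injectivity on points in (2), are classical ([RR, 1.12], [Ki, §12], [Ne]). We recall the arguments, as one of them is needed again.

*Proof of 3.3(1).* Let $\lambda$ be optimal for $W$. After conjugation, we may assume that $\lambda$ is defined over $k$. Suppose that $\lambda'$ violates (3.2.1). Then $\lambda''=a\lambda'-(\lambda,\lambda')\lambda$ is orthogonal to $\lambda$, and $w(W_\lambda,\lambda'')>0$. For $N$ large,
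$$w(W,N\lambda+\lambda'')=Nc+w(W_\lambda,\lambda''),\qquad\|N\lambda+\lambda''\|=N\|\lambda\|+O(1/N).$$
This contradicts optimality. ∎

**Lemma 3.4.** *Let $W$ be a geometric point of $C^\circ$, and let $J$ bound the absolute values of the weights of $\lambda$ on $V$.*

(1) *The cocharacter $\lambda$ is optimal for $W$.*

(2) *The point $y=(W_\lambda,(V_{\le j})_{|j|\le J})$ is semistable, for the exponent $a$ on the first factor and $c$ on the others.*

*Proof.* Let $\lambda'$ be a cocharacter of $G_0$. Take $(Q,W')=(P_\lambda,W)$ for (1), and $(Q,W')=(P_{-\lambda},W_\lambda)$ for (2). Two parabolic subgroups share a maximal torus. After conjugating $\lambda'$ by an element of $P_{\lambda'}$, we may therefore assume that it lies in $Q$.

Choose $u$ in the unipotent radical of $Q$ such that $\lambda''=u^{-1}\lambda'u$ lies in $L_0$. The component in $M_c$ of a Plücker vector of $u^{-1}W'$ is still a Plücker vector of $W_\lambda$. Hence
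$$a\,w(W',\lambda')=a\,w(u^{-1}W',\lambda'')\le a\,w(W_\lambda,\lambda'')\le c\,(\lambda,\lambda'').$$
For (1), apply the Cauchy–Schwarz inequality.

In case (2), $u$ preserves the $V_{\le j}$. Let $\tau_i$ be the sum of the weights of $\lambda''$ on $V_i$. Then $\sum\tau_i=0$, because $G_0$ is semi-simple. So
$$\sum_{|j|\le J}w(V_{\le j},\lambda')=\sum_i(J+1-i)\,\tau_i=-(\lambda,\lambda'').$$
Adding $c$ times this identity to the inequality above gives (2.4.1). ∎

**Lemma 3.5.** *Let $W\in C^\circ(k)$. If $X\in\mathrm{Lie}(G)$ has weight $-i<0$ for $\lambda$ and preserves $W_\lambda$, then $X=0$.*

*Proof.* The scheme-theoretic stabilizer of the point $y$ of 3.4(2) contains the image of $\lambda$, and its Lie algebra contains $X$. By 2.5, there is a projector of $V$ onto $V_{\le j}$ which commutes with both. Since the projector commutes with $\lambda$, its kernel is $V_{>j}$. So $X$ preserves every $V_{>j}$. As it also lowers weights, it acts as zero on $V$.

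Suppose that $X\ne0$, and take $T$ to contain the image of $\lambda$. Then a root vector $e_\alpha$ of some simple factor $H$ of $G_0$ acts as zero on $V$. The $H$-module $V$ is good and non-trivial, so it has a subquotient $\nabla(\nu)$ with $\nu\ne0$. This is the space of sections of a very ample line bundle on $H/Q$, for a proper parabolic subgroup $Q$ [Ja, II.8.5]. Hence $e_\alpha$ lies in the Lie algebra of every conjugate of $Q$. This is impossible, since $\nu$ pairs with Weyl conjugates of $\alpha^\vee$ with both signs. ∎

*Proof of 3.3(2).* Suppose that $W$ and $gW$ are geometric points of $C^\circ$. By 3.4(1), both $\lambda$ and $g^{-1}\lambda g$ are optimal for $W$, so $g\in P$. The morphism is therefore injective on geometric points. By [EGA, 17.2.6], it remains to show that it is unramified. By homogeneity, it is enough to check injectivity on the tangent space at each point $[1,W]$.

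Let $X\in\mathrm{Lie}(G)$ move $W$ in a direction tangent to $C$. We must show that $X\in\mathrm{Lie}(P)$. There is $X'\in\mathfrak p'$ such that $X-X'$ preserves $W$. If $X\notin\mathrm{Lie}(P)$, its non-zero component $X_{-i}$ of lowest weight has $i>0$. Passing to associated graded spaces shows that $X_{-i}$ preserves $W_\lambda$. This contradicts 3.5. ∎

## 4. Semi-simplicity for group schemes

**4.1.** Let $\Gamma$ be an affine group scheme. Following [Se3] and [BDP, 4.1], a morphism $\Gamma\to G$ is called *cr* if each parabolic subgroup containing its schematic image has a Levi subgroup containing that image.

**Theorem 4.2.** *If $V$ is admissible and $\Gamma\to G$ is cr, then $V$ is a semi-simple representation of $\Gamma$.*

For $V$ of low height and $p>h$, this is contained in [BDP, 4.11]. Taking $G=\prod\mathrm{GL}(V_i)$ gives the theorems of Serre and Deligne over $k$.

*Proof.* Let $L$ be of minimal dimension among the Levi subgroups of parabolic subgroups of $G$ which contain the image of $\Gamma$. The image lies in no proper parabolic subgroup of $L$, since the cr property would then produce a smaller Levi subgroup. The weight spaces of the radical of $L$ on $V$ are admissible and homogeneous $L$-modules. We may thus assume that $V$ is homogeneous, and that the image of $\Gamma$ lies in no proper parabolic subgroup of $G$.

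Let $W$ be a non-zero proper subrepresentation. If $W$ were unstable, it would lift to a point of some $G\times^PC^\circ$. By 3.3(2), this point would be fixed by $\Gamma$ in the sense of schemes, and so would its image in $G/P$. That has been excluded, so $W$ is semistable. The projector onto $W$ given by 2.5 commutes with $\Gamma$. ∎

The projector is a morphism, so it is also available in families, even in mixed characteristic.

**Corollary 4.3.** *Let $A$ be a local ring whose residue field has characteristic $p$. Let a group $\Gamma$ act on finitely many free $A$-modules $V_i$ of finite ranks $r_i$, with absolutely irreducible reductions. Assume that $\sum(r_i-1)<p$. If a $\Gamma$-stable submodule $W$ of $\bigotimes V_i$ is a direct summand as an $A$-module, then it has a $\Gamma$-stable complement.*

*Proof.* Take for $k$ an algebraic closure of the residue field. Consider, over $\mathbb Z_{(p)}$, the groups $G=\prod\mathrm{GL}_{r_i}$ and $G_0=\prod\mathrm{SL}_{r_i}$, and the Grassmannian $Y$ of the tensor product representation which has $W$ as an $A$-point. As in the proof of 4.2, $W\otimes k$ is semistable.

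For $n$ large, let $N$ be $H^0(Y,\mathcal L^n)$ or $H^0(Y,\Omega\otimes\mathcal L^n)$, in the notation of the proof of 2.5. It is free, and its formation commutes with base change. By 2.6 and 2.7, $H^1(G_0,N/pN)=0$. The module $H^1(G_0,N)$ is finitely generated [Ja, II.B.5], so it vanishes by Nakayama's lemma.

The first choice of $N$ shows that invariants of large degree lift from $\mathbb F_p$ to $\mathbb Z_{(p)}$. So there is an invariant $\varphi$ over $\mathbb Z_{(p)}$ which does not vanish at $W\otimes k$. As $A$ is local, $W\in Y_\varphi(A)$.

The second choice shows that the proof of 2.5 works over $\mathbb Z_{(p)}$. The resulting morphism is $G$-equivariant, because $G_0$ and the centre generate $G$ as an fppf sheaf. Its value at $W$ is a projector onto $W$ which commutes with $\Gamma$. ∎

**Example 4.4.** The proof of [BDP, 5.8] rests on an equivariant retraction onto a closed orbit [BDP, 5.7], which comes from Luna's theorem. We show that such a retraction need not exist on a Grassmannian of a low height representation.

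Let $p\ge7$. In $k[t]/(t^p-1)$, consider the subspaces
$$A=\langle1,t,t^3\rangle,\qquad A'=\langle1,t,\dots,t^{p-3}\rangle.$$
The representation $V=A\otimes A'$ of $G=\mathrm{SL}(A)\times\mathrm{SL}(A')$ has height $p-1$. Let $W\subset V$ be the kernel of multiplication.

By the non-vanishing of Vandermonde determinants, $A$ and $A'$ have bases $a_i$ and $b_j$ with leading terms $(t-1)^i$ and $(t-1)^j$, for $0\le i\le2$ and $0\le j\le p-3$. Identify these with the monomial bases of $S^2k^2$ and $S^{p-3}k^2$. This defines a morphism $\mathrm{SL}_2\to G$. Let $\lambda$ be the cocharacter of $\mathrm{SL}_2$ which has weight $2i-2$ on $a_i$.

Comparing leading terms and dimensions, we see that $W_\lambda$ is the kernel of the multiplication $S^2k^2\otimes S^{p-3}k^2\to S^{p-1}k^2$. Its Plücker vector is fixed by $\mathrm{SL}_2$, whose image lies in no proper parabolic subgroup of $G$. By [Ke, 3.5], this vector has a closed orbit. It is the limit under $\lambda$ of a Plücker vector of $W$. So $W$ is semistable, and $G\cdot W_\lambda$ is the closed orbit in the closure of $G\cdot W$ in the semistable locus.

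The space $W_\lambda$ is spanned by the bilinear forms $a_ib_{j+1}-a_{i+1}b_j$. These cut out a reduced $\mathbb P^1$ in $\mathbb P^2\times\mathbb P^{p-3}$, which projects isomorphically onto the conic $a_0a_2=a_1^2$. The stabilizer scheme of $W_\lambda$ therefore preserves this conic. It follows that the weights on $A$ of any $\mu_p$ in this stabilizer form an arithmetic progression in $\mathbb Z/p$.

On the other hand, the action $t\mapsto\zeta t$ of $\mu_p$ preserves $W$. After twisting by characters, it factors through $G$. Its weights on $A$ are a translate of $\{0,1,3\}$, which is not a progression for $p\ge7$. Hence the stabilizer of $W$ is not conjugate to a subgroup of the stabilizer of $W_\lambda$. There is then no equivariant morphism $G\cdot W\to G\cdot W_\lambda$, and so no retraction and no étale slice at $W_\lambda$.

## 5. Polystable bundles in positive characteristic

**5.1.** Let $X$ be a normal projective variety of positive dimension. Degrees and slopes $\mu$ are computed with a fixed ample divisor. An open subset is *big* if its complement has codimension at least $2$. Bundles, subbundles and reductions of structure group need only be defined on big open subsets. In particular, reflexive sheaves are allowed.

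To treat additional structures all at once, fix a scheme $R$ with two flat morphisms $s,t$ to $X$. For $U$ open in $X$, put $R_U=s^{-1}U\cap t^{-1}U$. A *bundle with operators* is a bundle $E$ on a big open subset $U$, with an isomorphism $\theta:s^*E\to t^*E$ over $R_U$. Here are the main examples.

- For $R$ empty, there is no additional structure.
- For $R=\Gamma\times X$, with $\Gamma$ an affine group scheme acting on $X$, we obtain the equivariant bundles.
- For $R=\mathrm{Spec}(\mathcal O\oplus\mathcal U)$, with $\mathcal U$ locally free of square zero and $s=t$, we obtain the Higgs fields with values in $\mathcal U$.
- For $R$ the first infinitesimal neighbourhood of the diagonal of the smooth locus, we obtain the connections.

From now on, all bundles have operators, and all subbundles and reductions are required to be preserved by $\theta$. If $U'$ is dense and open in $U$, then $R_{U'}$ is schematically dense in $R_U$, by flatness. So this requirement can be checked over $U'$.

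**Definition 5.2.** A $G$-bundle $E$ is *stable* (resp. *semistable*) if $\deg E_P(\psi)<0$ (resp. $\le0$) for each reduction $E_P$ to a proper parabolic subgroup $P$. Here $\psi$ runs over the non-trivial characters of $P$ which are trivial on the radical of $G$ and dominant for a Borel subgroup of $P$.

The bundle $E$ is *polystable* if it has a stable reduction $E_L$ to a Levi subgroup $L$ of a parabolic subgroup, such that $\deg E_L(\psi)=0$ for all characters $\psi$ of $L$ which are trivial on the radical of $G$.

These are Ramanathan's definitions. A vector bundle is polystable if it is a direct sum of stable bundles of the same slope.

**Theorem 5.3.** *Let $V$ be a homogeneous representation of $G$ which has low height, or more generally is admissible. If $E$ is a polystable $G$-bundle, then $E(V)$ is polystable. If $E$ is semistable, then $E(V)$ is semistable.*

For $V$ of low height, the second assertion is that of [IMP], and of [BP2] for Higgs bundles on curves.

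*Proof.* Assume first that $E$ is semistable. Let $F\subset E(V)$ be a subbundle of rank $m$, with $0<m<v:=\dim V$, over a big open subset $U$. It defines a section $\sigma$ of $E(Y)$, where $Y=\mathrm{Gr}(m,V)$. After trivializing $E$ at the geometric generic point of $X$, the section $\sigma$ gives a geometric point $W$ of $Y$. There are two cases.

*Case 1: $W$ is unstable.* By 3.3(1), $W$ lies in the image of some $Z=G\times^PC^\circ$. By 3.3(2), $E(Z)\to E(Y)$ is a monomorphism of finite type. A non-empty scheme with a monomorphism to the spectrum of a field is isomorphic to it. So $\sigma$ lifts to $E(Z)$ at the generic point of $X$, and hence over a dense open subset. The lift is preserved by $\theta$, again because the map is a monomorphism.

Projecting to $E/P$ gives a reduction $E_P$. It extends to a big open subset, since $X$ is normal and $G/P$ is proper. By 5.1, the extension is preserved by $\theta$.

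In the notation of 3.2, the line bundle $\det F$ lies in $E_P(M_{\ge c})$ generically, and hence wherever both are defined. It therefore maps to $E_P(M_c)$. Choose a polynomial $f$ as in (3.2.2), defined over $k$, which does not vanish on the generic image. Then $f^v$ is semi-invariant under $L=L_0G_1$, with character $(\lambda^*)^{cnv}\otimes(\det V)^{man}$, as one checks separately on $L_0$ and on $G_1$. It defines a non-zero map
$$(\det F)^{anv}\longrightarrow E_P(\lambda^*)^{cnv}\otimes(\det E(V))^{man}.$$
Taking degrees gives
$$am\,\big(\mu(F)-\mu(E(V))\big)\le c\,\deg E_P(\lambda^*).$$
So $\mu(F)\le\mu(E(V))$, and the inequality is strict if $E$ is stable.

*Case 2: $W$ is semistable.* Choose a $G_0$-invariant section $\varphi$ of $(\det\mathcal W)^{-d}$, with $d>0$, which does not vanish at $W$. Then $\varphi^v$ is a $G$-invariant section of $(\det\mathcal W)^{-dv}\otimes(\det V)^{dm}$. It pulls back to a non-zero section of
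$$(\det F)^{-dv}\otimes(\det E(V))^{dm}.$$
So $\mu(F)\le\mu(E(V))$. If equality holds, the divisor of this section has degree $0$, and hence is empty. Then $\sigma$ maps all of $U$ into $E(Y_\varphi)$. Composing $\sigma$ with the morphism of 2.5 gives a projector of $E(V)$ onto $F$. Since that morphism is $G$-equivariant, the projector is compatible with $\theta$.

The two cases show that $E(V)$ is semistable. If $E$ is stable, a subbundle of slope $\mu(E(V))$ must fall under Case 2, so it is a direct summand. This property is inherited by direct summands of $E(V)$. By induction on the rank, $E(V)$ is polystable.

Finally, let $E$ be polystable, with reduction $E_L$ as in 5.2. The weight spaces $V_\chi$ of the radical of $L$ are admissible and homogeneous $L$-modules. So each $E_L(V_\chi)$ is polystable. The character $(\det V_\chi)^{v}\otimes(\det V)^{-\dim V_\chi}$ is trivial on the radical of $G$. Hence every $E_L(V_\chi)$ has slope $\mu(E(V))$, and their sum $E(V)$ is polystable. ∎

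**Corollary 5.4.** *Let $E_i$ be finitely many polystable vector bundles with operators, of ranks $r_i$, and let $0\le m_i\le r_i$. If*
$$\sum m_i(r_i-m_i)<p,$$
*then $\bigotimes\bigwedge^{m_i}E_i$ is polystable. In particular, $\bigotimes E_i$ is polystable if $\sum(r_i-1)<p$.*

*Proof.* The $E_i$ define a polystable bundle under $\prod\mathrm{GL}_{r_i}$. The representation $\bigotimes\bigwedge^{m_i}k^{r_i}$ is homogeneous, of height $\sum m_i(r_i-m_i)$. ∎

We end with the converse.

**Theorem 5.5.** *Assume that $p\ge h$. Let $V$ be a homogeneous representation of $G$, and let $X$ be a smooth projective curve of genus at least $2$. The following are equivalent:*

(i) *$V$ has low height;*

(ii) *$V$ is admissible;*

(iii) *$V$ is a semi-simple representation of every cr subgroup scheme of $G$;*

(iv) *$E(V)$ is polystable for every stable $G$-bundle $E$ on $X$, without operators.*

*Proof.* By 2.6, 4.2 and 5.3, (i) implies (ii), and (ii) implies (iii) and (iv). Suppose now that $\mathrm{ht}(V)\ge p$. We show that (iii) and (iv) both fail.

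Give $G$ its split form over $\mathbb F_p$. As $p\ge h$, there is a principal homomorphism $\phi:\mathrm{SL}_2\to G$, defined over $\mathbb F_p$ [Se2, §2]. Its restriction to the diagonal torus is $2\rho^\vee$. For $e_+,e_-$ the standard nilpotent matrices, $d\phi(e_+)$ has a non-zero component in each simple root space. Conjugating by a Weyl element of $\mathrm{SL}_2$ shows that the same holds for $d\phi(e_-)$ and the negative simple root spaces.

Write $\mathrm{ht}(V)=i+pj$, with $0\le i<p$ and $j\ge1$. As an $\mathrm{SL}_2$-module, $V$ has the composition factor
$$S=L(i)\otimes L(j)^{(1)}.$$

*Failure of (iii).* Let $B_2\subset\mathrm{SL}_2$ be the upper triangular subgroup, and let $\Gamma$ be its inverse image under Frobenius. A parabolic subgroup containing $\phi(\Gamma)$ contains the regular cocharacter $2\rho^\vee$, and hence $T$. Its Lie algebra contains $d\phi(e_\pm)$, so the parabolic subgroup is $G$. Thus $\phi(\Gamma)$ is cr.

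Let $\ell$ be the highest weight line of $L(j)$. Then $L(i)\otimes\ell^{(1)}$ is a $\Gamma$-submodule of $S$. Suppose that it had a complement. Taking homomorphisms from $L(i)$ over the Frobenius kernel of $\mathrm{SL}_2$ would give a $B_2$-stable complement to $\ell$ in $L(j)$. There is none, since every non-zero $B_2$-submodule contains $\ell$.

*Failure of (iv).* Let $\mathrm{Fr}$ be the absolute Frobenius of $X$. By [LP, Theorem 1], there is a semistable $\mathrm{SL}_2$-bundle $\mathcal E$ whose pull-back $\mathrm{Fr}^*\mathcal E$ has a line subbundle $N$ of positive degree. Put $E=\phi_*\mathcal E$. The bundle $\mathcal E(S)$ contains $\mathcal E(L(i))\otimes N^j$, which has positive degree. All bundles associated with $\mathcal E$ have degree $0$. So $E(V)$ has a subbundle of positive degree, and it is not even semistable.

It remains to show that $E$ is stable, for which we use the usual argument for opers. The line $N$ defines a reduction $E_B$ of $\mathrm{Fr}^*E$ to $B$. It is not horizontal for the canonical connection, since it would otherwise descend and destabilize $\mathcal E$. Hence, in any generic trivialization of $E_B$, the connection form has a non-zero component in each negative simple root space.

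Let $E_P$ be a reduction of $E$ to a proper parabolic subgroup $P\supset B$, and let $\psi$ be as in 5.2. The reduction $\mathrm{Fr}^*E_P$ is horizontal. By the Bruhat decomposition, we can choose the generic trivialization of $E_B$ so that this reduction is given by a constant parabolic subgroup $P'\supset T$. The connection form takes its values in $\mathrm{Lie}(P')$. So $P'$ contains the Borel subgroup opposite to $B$.

The line subbundle $\mathrm{Fr}^*E_P(\psi)$ of $(\mathrm{Fr}^*E)(L(\psi))$ is therefore generically the lowest weight line. It maps non-trivially to the lowest weight quotient of $E_B(L(\psi))$. Taking degrees, we get
$$p\,\deg E_P(\psi)\le-\langle\psi,2\rho^\vee\rangle\deg N<0.\qquad∎$$

**Remark 5.6.** Non-reduced subgroups are needed in (iii). The Frobenius twist of the natural representation of $\mathrm{SL}_2$ has height $p$, yet every reduced cr subgroup acts semi-simply on it.

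## References

[BDP] V. Balaji, P. Deligne, A. J. Parameswaran, *On complete reducibility in characteristic p*, Épijournal Géom. Algébrique 1 (2017), Art. 3.

[BP1] V. Balaji, A. J. Parameswaran, *Semistable principal bundles II*, Transform. Groups 8 (2003).

[BP2] V. Balaji, A. J. Parameswaran, *Tensor product theorem for Hitchin pairs – an algebraic approach*, Ann. Inst. Fourier 61 (2011).

[De] P. Deligne, *Semi-simplicité de produits tensoriels en caractéristique p*, Invent. Math. 197 (2014).

[Do] S. Donkin, *Rational representations of algebraic groups*, Lecture Notes in Math. 1140, Springer, 1985.

[EGA] A. Grothendieck, *Éléments de géométrie algébrique* IV₄, Publ. Math. IHÉS 32 (1967).

[FLS] V. Franjou, J. Lannes, L. Schwartz, *Autour de la cohomologie de MacLane des corps finis*, Invent. Math. 115 (1994).

[FP] E. Friedlander, B. Parshall, *Cohomology of Lie algebras and algebraic groups*, Amer. J. Math. 108 (1986).

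[FS] E. Friedlander, A. Suslin, *Cohomology of finite group schemes over a field*, Invent. Math. 127 (1997).

[HM] C. Hague, G. McNinch, *Some good-filtration subgroups of simple algebraic groups*, J. Pure Appl. Algebra 217 (2013); arXiv:1205.1719.

[IMP] S. Ilangovan, V. B. Mehta, A. J. Parameswaran, *Semistability and semisimplicity in representations of low height in positive characteristic*, in *A tribute to C. S. Seshadri*, Birkhäuser, 2003.

[Ja] J. C. Jantzen, *Representations of algebraic groups*, 2nd ed., Amer. Math. Soc., 2003.

[Ke] G. Kempf, *Instability in invariant theory*, Ann. of Math. 108 (1978).

[Ki] F. Kirwan, *Cohomology of quotients in symplectic and algebraic geometry*, Princeton Univ. Press, 1984.

[LP] H. Lange, C. Pauly, *On Frobenius-destabilized rank-2 vector bundles over curves*, Comment. Math. Helv. 83 (2008).

[MFK] D. Mumford, J. Fogarty, F. Kirwan, *Geometric invariant theory*, 3rd ed., Springer, 1994.

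[Ne] L. Ness, *A stratification of the null cone via the moment map*, Amer. J. Math. 106 (1984).

[RR] S. Ramanan, A. Ramanathan, *Some remarks on the instability flag*, Tôhoku Math. J. 36 (1984).

[Se1] J.-P. Serre, *Sur la semi-simplicité des produits tensoriels de représentations de groupes*, Invent. Math. 116 (1994).

[Se2] J.-P. Serre, *Exemples de plongements des groupes PSL₂(F_p) dans des groupes de Lie simples*, Invent. Math. 124 (1996).

[Se3] J.-P. Serre, *The notion of complete reducibility in group theory*, Moursund Lectures, University of Oregon, 1998.
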